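\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RE}{\mathrm{Re}\,}

\title{The volume of incomplete K\"ahler-Einstein metrics\\ and the Liouville equation on $\C^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega$ be a possibly incomplete K\"ahler metric of finite volume on a Stein $n$-fold, with $\Ric(\omega)\geq\omega$. We prove that its volume is at most $(n+1)^{n}$ times the dimension of the space of square integrable holomorphic functions. Equality forces the manifold to be an open subset of full measure of projective space, with the Fubini-Study metric. No compactification, symmetry or condition at infinity is assumed.

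For entire solutions of $\det(u_{i\bar j})=e^{-u}$ this gives a sharp mass bound with rigidity. We also show that the mass quantization of Chen and Li fails in every dimension $n\geq 2$: each positive number is the mass of an entire solution.
\end{abstract}
{\small\textbf{Keywords:} K\"ahler-Einstein metrics, Liouville equation, complex Monge-Amp\`ere equations, Bergman spaces, envelopes with prescribed singularities.}

\section{Introduction}
By a theorem of Chen and Li (\cite{CL91}), the equation $u_{z\bar z}=e^{-u}$ has only one solution on $\C$ with $e^{-u}\in L^{1}$, up to translations and scalings. In particular all these solutions have the same mass. In several complex variables the corresponding equation is
\begin{equation}
\label{eqn:L}
\det(u_{i\bar j})=e^{-u}\quad\text{on }\C^{n},
\end{equation}
where $u$ is smooth and plurisubharmonic. With the convention $dd^{c}=\frac{i}{2\pi}\partial\bar\partial$, the \emph{mass} of a solution is
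$$
V(u):=\int_{\C^{n}}(dd^{c}u)^{n}=\frac{n!}{\pi^{n}}\int_{\C^{n}}e^{-u}.
$$
The map $u\mapsto dd^{c}u$ identifies the solutions with the K\"ahler forms on $\C^{n}$ such that $\Ric(\omega)=\omega$. The model solution is
$$
u_{0}(z):=(n+1)\log\Big(1+\frac{|z|^{2}}{n+1}\Big),\qquad V(u_{0})=(n+1)^{n},
$$
and $dd^{c}u_{0}$ extends to a Fubini-Study form $\omega_{0}\in c_{1}(\PP^{n})$. If $u$ is a solution and $F:\C^{n}\to\C^{n}$ is locally biholomorphic, then $F^{\sharp}u:=u\circ F-\log|\det F'|^{2}$ is a solution as well.

For $n\geq 2$ there are further solutions, for instance sums of solutions in separate variables. The part of the Chen-Li theorem that one may hope to extend is therefore the following.

\begin{question}
\label{Question}
Which masses do the solutions of (\ref{eqn:L}) have? When is $V(u)\leq(n+1)^{n}$, and which solutions attain this bound?
\end{question}

On a compact manifold, $\Ric(\omega)\geq\omega$ implies $\int\omega^{n}\leq(n+1)^{n}$, with equality only for $\PP^{n}$. This is due to Fujita (\cite{Fuj18}) in the Einstein case and to K. Zhang (\cite{Zha22}) in general. The metrics given by (\ref{eqn:L}) are never complete and come with no compactification, so these results do not apply.

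Our main theorem replaces compactness by the dimension of the Bergman space
$$
A^{2}(M,\omega):=\Big\{f\in\mathcal{O}(M)\,:\,\int_{M}|f|^{2}\omega^{n}<+\infty\Big\}.
$$

\begin{theorem}
\label{thmA}
Let $M$ be a connected Stein manifold of dimension $n$, and let $\omega$ be a K\"ahler form of finite volume on $M$ such that $\Ric(\omega)\geq\omega$. Then
\begin{equation}
\label{eqn:Main}
\int_{M}\omega^{n}\leq(n+1)^{n}\,\dim A^{2}(M,\omega).
\end{equation}
If equality holds, then $A^{2}(M,\omega)=\C$ and $(M,\omega)$ is holomorphically isometric to an open subset of full measure of $(\PP^{n},\omega_{0})$.
\end{theorem}

Removing an ample divisor from a Fano manifold, one recovers the bound of Fujita and Zhang. Theorem \ref{thmA} also covers cone angles larger than $2\pi$ (Corollary \ref{cor:Cone}). In fact we prove (\ref{eqn:Main}) with $\dim A^{2}$ replaced by the number of nodes of any quadrature formula for $A^{2}$ (Theorem \ref{thm:Quad}). This refinement gives the second part of the next result.

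\begin{theorem}
\label{thmB}
Let $u$ be a solution of (\ref{eqn:L}).
\begin{itemize}
\item[i)] Assume that $V(u)<+\infty$, and let $k$ be the dimension of the space of entire functions $f$ such that $|f|^{2}e^{-u}\in L^{1}$. Then $V(u)\leq k(n+1)^{n}$. If equality holds, then $k=1$ and
$$
u=(n+1)\log\big(|f_{0}|^{2}+\dots+|f_{n}|^{2}\big),
$$
where $[f_{0}:\dots:f_{n}]$ embeds $\C^{n}$ in $\PP^{n}$ as an open set of full measure. If in addition $u\leq C\log(2+|z|)$, then $u=F^{\sharp}u_{0}$ for a polynomial automorphism $F$.
\item[ii)] Assume that $u$ is circular, i.e. $u(e^{i\vartheta}z)=u(z)$ for all real $\vartheta$. Then $V(u)\leq(n+1)^{n}$, with equality if and only if $u=F^{\sharp}u_{0}$ for a linear automorphism $F$.
\end{itemize}
\end{theorem}

Some hypothesis of this kind is needed, as our last result shows. It completes the answer to Question \ref{Question}.

\begin{theorem}
\label{thmC}
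Let $n\geq 2$.
\begin{itemize}
\item[i)] Every number in $(0,+\infty)$ is the mass of a solution of (\ref{eqn:L}).
\item[ii)] Every number in $\big(\frac{(n+1)^{n}}{n},(n+1)^{n}\big]$ is the mass of a circular solution.
\end{itemize}
\end{theorem}

To prove Theorem \ref{thmA} we write the mean value of an $L^{2}$ holomorphic function as a combination of its values at finitely many points. We then deform the volume form by envelopes with prescribed Lelong numbers at those points. The norm of the mean value functional is log-convex along the deformation, and comparing its initial and asymptotic slopes gives (\ref{eqn:Main}). In the equality case the initial velocity is an extremal for H\"ormander's estimate, and we show that such extremals are Killing potentials.

\subsection{About the assumptions}
The Stein hypothesis enters only through Theorems \ref{thm:Hor} and \ref{thm:OT}. The finiteness of the volume ensures that constants lie in $A^{2}$; we do not know whether infinite volume forces $\dim A^{2}=\infty$. We classify only the solutions of (\ref{eqn:L}) that are extremal in Theorem \ref{thmB}. The proof of Theorem \ref{thmC} indicates that a full classification would involve Fatou-Bieberbach domains.

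\subsection{Related Works}
Berman and Berndtsson (\cite{BB17}) obtained the bound $(n+1)^{n}$ for K\"ahler-Einstein manifolds with a suitable $\C^{*}$-action, by studying circle invariant solutions of (\ref{eqn:L}). The inequality in Theorem \ref{thmB}$.(ii)$ is essentially theirs. Fujita's theorem was extended to singular Fano varieties in \cite{Liu18}. Other proofs of Zhang's theorem are given in \cite{DS26}, \cite{XZ26}, and the volume gap is studied in \cite{LMZ26}. These last works concern compact spaces.

The closest result is the proof of Ehrhart's volume conjecture in \cite{OAI26}, whose equality case is due to J. Liu (\cite{Liu26}). It amounts to Theorem \ref{thmA} for torus invariant K\"ahler-Einstein metrics on $(\C^{*})^{n}$ with $A^{2}=\C$. The idea that Fujita's count of jets can be combined with Berndtsson's convexity (\cite{Bern06}) as soon as the Bergman space is trivial comes from there. The use of dual norms goes back to \cite{BL16}, and the envelopes and rays of Section \ref{sec:Env} are non-compact versions of those in \cite{Berm07}, \cite{RWN14}, \cite{RWN17}. In a different, compact, setting Lee (\cite{Lee26}) also obtains homogeneity from circle actions produced by the equality case of a convexity inequality.

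\subsection{Structure of the paper}
Section \ref{sec:Prelim} recalls the $L^{2}$ theory that we need. Section \ref{sec:Env} constructs the envelopes and the associated ray. Theorem \ref{thmA} is proved in Section \ref{sec:Vol}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec:Entire}.

\section{Preliminaries}
\label{sec:Prelim}
Throughout, $M$ is a connected Stein manifold of dimension $n$. For a smooth volume form $\nu$ we set $\Ric(\nu):=-dd^{c}\log\nu$, so that $\Ric(\omega)=\Ric(\omega^{n})$. We write a K\"ahler form as $\theta=\frac{i}{2\pi}\theta_{i\bar j}\,dz_{i}\wedge d\bar z_{j}$, and norms and Laplacians are taken with respect to the matrix $(\theta_{i\bar j})$. Thus, for real $h$,
$$
|\bar\partial h|^{2}_{\theta}=\theta^{i\bar j}h_{i}h_{\bar j},\qquad \Delta_{\theta}h=\theta^{i\bar j}h_{i\bar j}.
$$
Lelong numbers are normalized so that $\log|z|^{2}$ has Lelong number $1$ at the origin.

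\subsection{$L^{2}$ estimates}
The next two statements are classical theorems on $(n,q)$-forms, applied to the line bundle $-K_{M}$ with the metric induced by $\nu$. No completeness is required.

\begin{thm}[H\"ormander; \cite{Dem}, Theorem VIII.6.1]
\label{thm:Hor}
Let $\nu$ be a smooth volume form on $M$ with $\Ric(\nu)>0$. For every $h\in L^{2}(\nu)$ with $\bar\partial h\in L^{2}_{loc}$,
$$
\min_{f\in\mathcal{O}(M)\cap L^{2}(\nu)}\int_{M}|h-f|^{2}d\nu\leq\int_{M}|\bar\partial h|^{2}_{\Ric(\nu)}d\nu.
$$
The same holds for sections of a Hermitian holomorphic line bundle of semipositive curvature.
\end{thm}

\begin{thm}[Sharp Ohsawa-Takegoshi theorem; \cite{Blo13}, \cite{GZh15}]
\label{thm:OT}
Let $\nu$ be a smooth volume form on $M$, let $D\subset\C$ be a disc with center $\tau_{0}$ and area $|D|$, and let $w$ be a bounded $\Ric(\nu)$-psh function on $M\times D$. Every $f\in\mathcal{O}(M)\cap L^{2}(\nu)$ equals $\tilde f(\cdot,\tau_{0})$ for some $\tilde f\in\mathcal{O}(M\times D)$ such that
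$$
\frac{1}{|D|}\int_{D}\int_{M}|\tilde f|^{2}e^{-w}d\nu\leq\int_{M}|f|^{2}e^{-w(\cdot,\tau_{0})}d\nu.
$$
\end{thm}

\subsection{Killing potentials}
A smooth real function $h$ on a K\"ahler manifold is a \emph{Killing potential} if its $(1,0)$-gradient is holomorphic, that is if $\nabla_{i}\nabla_{j}h=0$. In this case $J\nabla h$ is a Killing field. On a connected manifold, complete or not, a Killing field is determined by its $1$-jet at one point. Hence a Killing potential is determined by its $2$-jet at one point.

\section{Envelopes with prescribed Lelong numbers}
\label{sec:Env}
In this section and in the next one, $\omega$ is as in Theorem \ref{thmA}. We set
$$
\theta:=\Ric(\omega)\geq\omega,\qquad V:=\int_{M}\omega^{n},\qquad \mu:=\omega^{n}/V.
$$
Fix a set $Z\subset M$ of $q\geq 1$ points. For $\lambda\geq 0$ define
$$
\psi_{\lambda}:=\Big(\sup\big\{v\in PSH(M,\theta)\,:\,v\leq 0,\ v\text{ has Lelong number}\geq\lambda\text{ at each point of }Z\big\}\Big)^{*},
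$$
where the star denotes the upper semicontinuous regularization, and $\psi_{\lambda}\equiv-\infty$ if there is no such $v$. Note that $\psi_{0}=0$.

Around each $x\in Z$ fix a coordinate ball $\{|z|<1\}$ centered at $x$ on which $\theta=dd^{c}\phi$ with $\phi$ bounded. The Schwarz lemma for the psh functions $\phi+v$ gives
\begin{equation}
\label{eqn:Schwarz}
\psi_{\lambda}\leq\lambda\log|z|^{2}+C
\end{equation}
on this ball, with $C$ independent of $\lambda$. In particular, for $\lambda>0$ the open set $\{\psi_{\lambda}<0\}$ contains $Z$.

\subsection{The volume of the non-contact set}
\begin{prop}
\label{prop:Env}
For every $\lambda>0$,
$$
\int_{\{\psi_{\lambda}<0\}}\theta^{n}\leq q\lambda^{n}.
$$
\end{prop}
\begin{proof}
Endow $-K_{M}$ with the metric induced by $\omega^{n}$, whose curvature is $\theta$. Let $\mathcal{H}_{m}$ be the Hilbert space of holomorphic sections of $-mK_{M}$ that are $L^{2}$ with respect to $\omega^{n}$. Let $\mathcal{H}'_{m}$ be the closed subspace of sections vanishing to order at least $\lceil\lambda m\rceil$ at each point of $Z$. Denote by $B_{m}\geq B'_{m}$ their Bergman functions, i.e. the sums of the squared pointwise norms of an orthonormal basis. Counting jets,
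\begin{equation}
\label{eqn:Jets}
\int_{M}(B_{m}-B'_{m})\,\omega^{n}=\dim\mathcal{H}_{m}/\mathcal{H}'_{m}\leq q\binom{\lceil\lambda m\rceil+n-1}{n}=\frac{q\lambda^{n}m^{n}}{n!}+O(m^{n-1}).
\end{equation}
The submean inequality on balls of radius $m^{-1/2}$ gives $B_{m}\leq C_{E}m^{n}$ on each compact set $E$.

\textbf{Step 1: $\liminf_{m}m^{-n}B_{m}\,\omega^{n}\geq\theta^{n}/n!$ at every point $y\in M$.}\newline
Choose coordinates centered at $y$ and a local frame $e$ of $-K_{M}$ such that $|e|^{2}=e^{-\phi}$ with $\phi=|z|^{2}+O(|z|^{3})$. Let $\chi$ be a cut-off function equal to $1$ near $y$ and supported where $\phi\geq|z|^{2}/2$. Then
$$
\|\chi e^{m}\|^{2}=\big(1+o(1)\big)\frac{n!}{m^{n}}\,\frac{\omega^{n}}{\theta^{n}}(y),
$$
while $\bar\partial(\chi e^{m})$ is exponentially small in $L^{2}$. By Theorem \ref{thm:Hor} there is $s_{m}\in\mathcal{H}_{m}$ such that $s_{m}-\chi e^{m}$ is exponentially small in $L^{2}$. This difference is holomorphic near $y$, so its value at $y$ is exponentially small too. The claim follows from $B_{m}(y)\geq|s_{m}(y)|^{2}/\|s_{m}\|^{2}$.

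\textbf{Step 2: $B'_{m}(y)\to 0$ whenever $\psi_{\lambda}(y)<0$.}\newline
Suppose that $B'_{m}(y)\geq c>0$ along a subsequence. The functions $v_{m}:=\frac{1}{m}\log B'_{m}$ are $\theta$-psh and have Lelong numbers at least $\lambda$ on $Z$. They satisfy $v_{m}\leq o(1)$ locally uniformly, and $v_{m}(y)\geq-o(1)$. A further subsequence therefore converges in $L^{1}_{loc}$ to a $\theta$-psh function $v\leq 0$ with $v(y)\geq\limsup_{m}v_{m}(y)\geq 0$. By upper semicontinuity of Lelong numbers, $v$ is a competitor in the definition of $\psi_{\lambda}$. Hence $\psi_{\lambda}(y)=0$.

\textbf{Step 3: conclusion.}\newline
Divide (\ref{eqn:Jets}) by $m^{n}$ and apply Fatou's lemma on $\{\psi_{\lambda}<0\}$.
\end{proof}

\subsection{The associated ray}
Set $\Lambda:=(V/q)^{1/n}$. On $M\times\C$, writing $t=\RE\tau$, define
$$
w:=\Big(\sup_{\lambda\in\mathbb{Q}\cap[0,\Lambda]}(\psi_{\lambda}+\lambda t)\Big)^{*}.
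$$
This function is $\theta$-psh and independent of $\mathrm{Im}\,\tau$, and we denote its slices by $w_{t}$. We have $0\leq w_{t}\leq\Lambda\max(t,0)$, and $t\mapsto w_{t}(y)$ is convex for every $y$, hence $\Lambda$-Lipschitz. For $t\geq 0$, (\ref{eqn:Schwarz}) gives
\begin{equation}
\label{eqn:Small}
w_{t}\leq C\quad\text{on the ball }\{|z|^{2}<e^{-t}\}\text{ around each point of }Z.
\end{equation}
For $t>0$ we put
$$
H:=\lim_{s\searrow 0}\frac{w_{s}}{s},\qquad R_{t}:=w_{t}-tH.
$$
Then $0\leq H\leq\Lambda$, $0\leq R_{t}\leq\Lambda t$, and $R_{t}/t\to 0$ pointwise as $t\searrow 0$.

For rational $\lambda\in(0,\Lambda]$ we have $w_{t}\geq\lambda t$ on $\{\psi_{\lambda}=0\}$, so $\{H<\lambda\}\subset\{\psi_{\lambda}<0\}$. By Proposition \ref{prop:Env},
\begin{equation}
\label{eqn:Chain}
\int_{\{H<\lambda\}}\omega^{n}\leq\int_{\{\psi_{\lambda}<0\}}\omega^{n}\leq\int_{\{\psi_{\lambda}<0\}}\theta^{n}\leq q\lambda^{n}.
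\end{equation}
It follows that $\mu(H<\lambda)\leq(\lambda/\Lambda)^{n}$ for all $\lambda\in[0,\Lambda]$, and therefore
\begin{equation}
\label{eqn:Mean}
\int_{M}H\,d\mu=\int_{0}^{\Lambda}\mu(H\geq\lambda)\,d\lambda\geq\frac{n}{n+1}\Lambda.
\end{equation}

The next lemma is needed for the equality case. It requires no regularity of the ray.

\begin{lem}
\label{lem:Sobolev}
Assume that $\ell:=\liminf_{t\searrow 0}2t^{-2}\int_{M}R_{t}\,d\mu$ is finite. Then $H\in W^{1,2}_{loc}(M)$ and
$$
\int_{M}|\bar\partial H|^{2}_{\theta}\,d\mu\leq\ell.
$$
\end{lem}
\begin{proof}
Choose $t_{l}\searrow 0$ such that the measures $2t_{l}^{-2}R_{t_{l}}\mu$ converge vaguely to a measure $\sigma$ of mass at most $\ell$. It is enough to prove that $|\bar\partial H|^{2}_{\theta}\,\mu\leq\sigma$ in a chart where $\theta=dd^{c}\phi$. Let $\sigma'$ be $\sigma$ divided by the density of $\mu$ in this chart.

Let $\eta_{\epsilon}$ be a standard mollifier in the variable $z$, and denote convolution with it by a superscript $\epsilon$. The function $\Phi(z,t):=\phi^{\epsilon}(z)+w_{t}^{\epsilon}(z)$ is psh in $(z,\tau)$, and all its $z$-derivatives are continuous in $(z,t)$ and Lipschitz in $t$. Hence, for every fixed $z$ and every $a\in\C^{n}$,
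$$
\Phi_{tt}+2\RE\sum_{i}a_{i}\Phi_{it}+\sum_{i,j}\Phi_{i\bar j}a_{i}\bar a_{j}\geq 0
$$
as a measure in $t$. We integrate this over $(0,t_{l})$ against $2t_{l}^{-2}(t_{l}-t)$. The first term gives $2t_{l}^{-2}R^{\epsilon}_{t_{l}}(z)$, which tends to $\sigma'*\eta_{\epsilon}(z)$. As $t\searrow 0$ we have $\Phi_{it}\to H^{\epsilon}_{i}$ and $\Phi_{i\bar j}\to\phi^{\epsilon}_{i\bar j}$ by dominated convergence. Thus
$$
\sigma'*\eta_{\epsilon}+2\RE\sum_{i}a_{i}H^{\epsilon}_{i}+\sum_{i,j}\phi^{\epsilon}_{i\bar j}a_{i}\bar a_{j}\geq 0.
$$
Minimizing over $a$ gives $|\bar\partial H^{\epsilon}|^{2}_{dd^{c}\phi^{\epsilon}}\leq\sigma'*\eta_{\epsilon}$. Since $H$ is real, the functions $H^{\epsilon}$ are bounded in $W^{1,2}_{loc}$. We conclude by letting $\epsilon\to 0$ and using weak lower semicontinuity.
\end{proof}

\section{The volume bound}
\label{sec:Vol}
We write $A^{2}$ for $A^{2}(M,\omega)$ and $\|\cdot\|$ for the norm of $L^{2}(\mu)$.

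\subsection{Quadrature sets}
\begin{defn}
A finite set $Z\subset M$ is a \emph{quadrature set} if there are complex numbers $(c_{x})_{x\in Z}$ such that
$$
\int_{M}f\,d\mu=\sum_{x\in Z}c_{x}f(x)\quad\text{for all }f\in A^{2}.
$$
\end{defn}
A quadrature set is not empty, because $1\in A^{2}$.

\begin{thm}
\label{thm:Quad}
If $Z$ is a quadrature set with $q$ points, then $V\leq q(n+1)^{n}$.
\end{thm}
\begin{proof}
Let $w_{t}$ be the ray attached to $Z$. The norms $\|f\|_{t}^{2}:=\int_{M}|f|^{2}e^{-w_{t}}d\mu$ are all equivalent on $A^{2}$. Set
$$
N(t):=\sup_{f\in A^{2}\setminus\{0\}}\frac{\big|\int_{M}f\,d\mu\big|^{2}}{\|f\|_{t}^{2}}.
$$
The function $\log N$ is Lipschitz, and $N(0)=1$ by the Cauchy-Schwarz inequality.

\textbf{Step 1: $\log N$ is convex.}\newline
This is a form of Berndtsson's theorem (\cite{Bern06}), which we deduce from Theorem \ref{thm:OT} as in \cite{GZh15}. Let $D$ be a disc with real center $t_{0}$, let $f\in A^{2}$ have non-zero mean, and let $\tilde f$ be the extension given by Theorem \ref{thm:OT}. The function $g(\tau):=\sum_{x}c_{x}\tilde f(x,\tau)$ is holomorphic on $D$. For almost every $\tau$ we have $\tilde f(\cdot,\tau)\in A^{2}$, hence $|g(\tau)|^{2}\leq N(t)\|\tilde f(\cdot,\tau)\|_{t}^{2}$. The submean inequality for $\log|g|^{2}$ and Jensen's inequality yield
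$$
\log\Big|\int_{M}f\,d\mu\Big|^{2}\leq\frac{1}{|D|}\int_{D}\log N(\RE\tau)+\log\|f\|^{2}_{t_{0}}.
$$
Taking the supremum over $f$, we see that $\tau\mapsto\log N(\RE\tau)$ is subharmonic.

\textbf{Step 2: the asymptotic slope.}\newline
By (\ref{eqn:Small}) and the submean inequality on $\{|z|^{2}<e^{-t}\}$, we have $|f(x)|^{2}\leq Ce^{nt}\|f\|^{2}_{t}$ for $x\in Z$ and $t\geq 0$. The quadrature formula then gives $\log N(t)\leq nt+C$. Since $\log N$ is convex and vanishes at $0$, this improves to
\begin{equation}
\label{eqn:Key}
N(t)\leq e^{nt}\quad\text{for all }t\geq 0.
\end{equation}

\textbf{Step 3: the initial slope.}\newline
Testing (\ref{eqn:Key}) with $f=1$ gives $\int_{M}e^{-w_{t}}d\mu\geq e^{-nt}$, with equality at $t=0$. Differentiating at $t=0^{+}$ we get $\int_{M}H\,d\mu\leq n$. By (\ref{eqn:Mean}), $\Lambda\leq n+1$, which is the desired inequality.
\end{proof}

\subsection{The equality case}
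We first describe the extremals in Theorem \ref{thm:Hor}. On an incomplete manifold the Bochner formula cannot be integrated, so we vary the volume form on compact sets instead.

\begin{lem}
\label{lem:Extremal}
Assume that $\Ric(\omega)=\omega$. Let $h\in L^{2}(\mu)\cap W^{1,2}_{loc}$ be real and orthogonal to $A^{2}$, with $\|h\|^{2}=\int_{M}|\bar\partial h|^{2}_{\omega}d\mu$. Then $h$ agrees almost everywhere with a Killing potential, and $\Delta_{\omega}h=-h$.
\end{lem}
\begin{proof}
Let $g\in C^{\infty}_{c}(M)$ be real. Apply Theorem \ref{thm:Hor} to $h+\epsilon g$ with $\nu=\mu$. Equality holds at $\epsilon=0$, so the terms of first order in $\epsilon$ agree. This says that $\Delta_{\omega}h=-h$ weakly, and so $h$ is smooth.

Next apply Theorem \ref{thm:Hor} to $h$ with $\nu_{\epsilon}:=e^{-\epsilon g}\mu$. For small $|\epsilon|$ the form $\Ric(\nu_{\epsilon})=\omega+\epsilon\,dd^{c}g$ is positive, and the space of $L^{2}$ holomorphic functions is still $A^{2}$. The projection of $h$ on $A^{2}$ in $L^{2}(\nu_{\epsilon})$ has norm $O(\epsilon)$. Therefore
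$$
\int_{M}h^{2}e^{-\epsilon g}d\mu+O(\epsilon^{2})\leq\int_{M}|\bar\partial h|^{2}_{\omega+\epsilon dd^{c}g}\,e^{-\epsilon g}d\mu,
$$
with equality at $\epsilon=0$. Put $Y^{i}:=\omega^{i\bar j}h_{\bar j}$. Comparing the terms of first order,
$$
\int_{M}g_{i\bar j}Y^{i}\overline{Y^{j}}\,d\mu=\int_{M}g\,\big(h^{2}-|Y|^{2}\big)\,d\mu.
$$
As $g$ is arbitrary, $\nabla_{\bar j}\nabla_{i}\big(Y^{i}\overline{Y^{j}}\big)=h^{2}-|Y|^{2}$ at every point. On the other hand, the Ricci identity gives
\begin{align*}
\nabla_{\bar j}\nabla_{i}\big(Y^{i}\overline{Y^{j}}\big)&=|\nabla_{i}\nabla_{j}h|^{2}+(\Delta_{\omega}h)^{2}+2\RE\big(Y^{i}\partial_{i}\Delta_{\omega}h\big)+\Ric_{i\bar j}Y^{i}\overline{Y^{j}}\\
&=|\nabla_{i}\nabla_{j}h|^{2}+h^{2}-|Y|^{2}.
\end{align*}
Hence $\nabla_{i}\nabla_{j}h=0$.
\end{proof}

\begin{prop}
\label{prop:Equality}
Let $Z$ be a quadrature set with $q$ points, and assume that $V=q(n+1)^{n}$. Then $\Ric(\omega)=\omega$, and there is a Killing potential $H_{Z}:M\to[0,n+1]$ such that
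$$
H_{Z}^{-1}(0)=Z,\qquad dd^{c}H_{Z}=\omega\ \text{ at each point of }Z.
$$
\end{prop}
\begin{proof}
\textbf{Step 1: the distribution of $H$.}\newline
Now $\Lambda=n+1$. By (\ref{eqn:Mean}) and Step 3 of the proof of Theorem \ref{thm:Quad}, $\int_{M}H\,d\mu=n$, so equality holds in (\ref{eqn:Mean}). This forces
\begin{equation}
\label{eqn:Distr}
\int_{\{H<\lambda\}}\omega^{n}=q\lambda^{n}\quad\text{for all }\lambda\in[0,n+1].
\end{equation}
Thus all the inequalities in (\ref{eqn:Chain}) are equalities. For $\lambda=n+1$ this gives $\theta^{n}=\omega^{n}$ almost everywhere, and since $\theta\geq\omega$ we get $\theta=\omega$. For small rational $\lambda>0$ it gives $H<\lambda$ almost everywhere on the neighborhood $\{\psi_{\lambda}<0\}$ of $Z$.

\textbf{Step 2: $H$ is a Killing potential.}\newline
Set $h:=H-n$, and let $g$ be its orthogonal projection on $A^{2}$. Both $h$ and $g$ have mean zero, and $\int_{M}gh\,d\mu=\|g\|^{2}$. Testing (\ref{eqn:Key}) with $f=1+tg$ gives
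$$
\int_{M}|1+tg|^{2}e^{-th-R_{t}}d\mu\geq 1.
$$
Since $h$ is bounded, we deduce that
$$
\int_{M}|1+tg|^{2}e^{-th}\big(1-e^{-R_{t}}\big)d\mu\leq\int_{M}|1+tg|^{2}e^{-th}d\mu-1=t^{2}\Big(\frac{1}{2}\|h\|^{2}-\|g\|^{2}\Big)+O(t^{3}).
$$
For small $t$ the left-hand side is at least $(1-Ct)\int_{M}(1-2t|g|)R_{t}\,d\mu$. Moreover $t\int_{M}|g|R_{t}\,d\mu=o(t^{2})$ by dominated convergence. Lemma \ref{lem:Sobolev} and Theorem \ref{thm:Hor} therefore give
$$
\|h\|^{2}-\|g\|^{2}\leq\int_{M}|\bar\partial h|^{2}_{\omega}\,d\mu\leq\|h\|^{2}-2\|g\|^{2}.
$$
Hence $g=0$ and equality holds throughout. By Lemma \ref{lem:Extremal}, $H$ agrees almost everywhere with a Killing potential $H_{Z}$ such that $\Delta_{\omega}H_{Z}=n-H_{Z}$. It takes values in $[0,n+1]$, and it vanishes on $Z$ by Step 1.

\textbf{Step 3: the zeros of $H_{Z}$.}\newline
Let $y$ be a zero of $H_{Z}$, hence a minimum point. As $\nabla_{i}\nabla_{j}H_{Z}=0$, there are coordinates centered at $y$ such that $\omega_{i\bar j}(y)=\delta_{ij}$ and
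$$
H_{Z}=\sum_{i}a_{i}|z_{i}|^{2}+O(|z|^{3}),\qquad a_{i}\geq 0,\qquad\sum_{i}a_{i}=\Delta_{\omega}H_{Z}(y)=n.
$$
For every neighborhood $U$ of $y$, the inequality of arithmetic and geometric means gives
$$
\liminf_{\lambda\searrow 0}\lambda^{-n}\int_{U\cap\{H_{Z}<\lambda\}}\omega^{n}\geq\frac{1}{a_{1}\cdots a_{n}}\geq 1,
$$
where the middle term is $+\infty$ if some $a_{i}$ vanishes. By (\ref{eqn:Distr}), the contributions of distinct zeros add up to at most $q$. Since $Z$ already provides $q$ zeros, there are no others, and $a_{1}=\dots=a_{n}=1$ at each of them.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
\begin{proof}
We may assume that $k:=\dim A^{2}$ is finite.

\textbf{Step 1: the inequality.}\newline
The evaluations at points of $M$ span the dual of $A^{2}$, and none of them is zero. So every $x\in M$ belongs to a set $Z$ of $k$ points whose evaluations form a basis of this dual. Such a set is a quadrature set, and Theorem \ref{thm:Quad} gives (\ref{eqn:Main}).

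From now on assume that $V=k(n+1)^{n}$.

\textbf{Step 2: $k=1$.}\newline
Suppose that $k\geq 2$, and take $x\in Z$ as above. Moving another point of $Z$ slightly, we obtain a quadrature set $Z'\neq Z$ with $k$ points that still contains $x$. By Proposition \ref{prop:Equality}, $H_{Z}$ and $H_{Z'}$ have the same $2$-jet at $x$, so they coincide. This is absurd, because their zero sets differ.

Therefore $k=1$, and every $x\in M$ has a Killing potential $H_{x}\geq 0$ which vanishes only at $x$ and satisfies $dd^{c}H_{x}=\omega$ at $x$.

\textbf{Step 3: $M$ is locally symmetric.}\newline
The Killing field $J\nabla H_{x}$ vanishes at $x$, and its derivative at $x$ is a non-zero multiple of $J$. Its flow is defined for all times on a small geodesic ball around $x$ and acts on $T_{x}M$ by scalar rotations. In particular the geodesic symmetry at $x$ is a holomorphic local isometry.

So $(M,\omega)$ is locally Hermitian symmetric, with $\Ric(\omega)=\omega$. Let $p:\widetilde M\to M$ be the universal cover. There are a simply connected Hermitian symmetric space $(X,\omega_{X})$ of compact type, with $\Ric(\omega_{X})=\omega_{X}$, and a holomorphic local isometry $F:\widetilde M\to X$ (see \cite{Hel}).

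\textbf{Step 4: $M$ embeds in $X$.}\newline
For $y\in X$, the isotropy group of $y$ contains a circle acting on $T_{y}X$ by scalar rotations. Its suitably normalized Hamiltonian $h_{y}$ is a Killing potential with $h_{y}=0$, $dh_{y}=0$ and $dd^{c}h_{y}=\omega_{X}$ at $y$. The level sets of $h_{y}$ are connected (\cite{Ati82}), so $y$ is its only zero.

For $a\in\widetilde M$, the Killing potentials $H_{p(a)}\circ p$ and $h_{F(a)}\circ F$ have the same $2$-jet at $a$, hence they are equal. Comparing their zero sets, we find that for all $a,b\in\widetilde M$
$$
p(b)=p(a)\Longleftrightarrow F(b)=F(a).
$$
Thus $F$ descends to an isometric open embedding $M\to X$.

\textbf{Step 5: conclusion.}\newline
We obtain $(n+1)^{n}=V\leq\int_{X}\omega_{X}^{n}$. By \cite{Fuj18}, a K\"ahler-Einstein Fano $n$-fold has volume at most $(n+1)^{n}$, with equality only for $\PP^{n}$. Hence $(X,\omega_{X})\simeq(\PP^{n},\omega_{0})$, and $M$ has full measure in it.
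\end{proof}

\begin{cor}
\label{cor:Cone}
Let $D=\sum_{i}D_{i}$ be a simple normal crossing divisor on a projective $n$-fold $X$, with $D_{i}=\{s_{i}=0\}$, and let $\beta_{i}>0$. Let $\omega$ be a K\"ahler form on $X\setminus D$ such that $\Ric(\omega)\geq\omega$ and $\omega^{n}$ is comparable to $\prod_{i}|s_{i}|^{2\beta_{i}-2}$ times a smooth volume form. Then
$$
\int_{X\setminus D}\omega^{n}\leq(n+1)^{n}\,h^{0}\Big(X,\sum_{i}\big(\lceil\beta_{i}\rceil-1\big)D_{i}\Big).
$$
\end{cor}
\begin{proof}
Choose a general very ample divisor $E$ such that $D+E$ is ample, and apply Theorem \ref{thmA} to $M=X\setminus(D\cup E)$. An $L^{2}$ holomorphic function on $M$ extends across $E\setminus D$, and it has a pole of order less than $\beta_{i}$ along $D_{i}$.
\end{proof}

\section{Entire solutions}
\label{sec:Entire}
\subsection{Proof of Theorem \ref{thmB}}
\begin{proof}
Set $\omega:=dd^{c}u$.

\textbf{Step 1: proof of (i).}\newline
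The inequality is Theorem \ref{thmA} for $M=\C^{n}$. In the equality case $k=1$, and $\omega$ is the pull-back of a Fubini-Study form by an open embedding of full measure. Line bundles on $\C^{n}$ are trivial, so in unitary homogeneous coordinates the embedding lifts to a map $f:\C^{n}\to\C^{n+1}\setminus\{0\}$. The function $u-(n+1)\log|f|^{2}$ is pluriharmonic. Multiplying $f$ by a nowhere vanishing entire function, we can make it zero.

If $u\leq C\log(2+|z|)$, the $f_{j}$ are polynomials and the embedding is algebraic. The complement of its image is then a hypersurface. It is irreducible because the algebraic units of $\C^{n}$ are constant, and it has degree one because $\mathrm{Pic}(\C^{n})=0$. After a unitary change of coordinates it is $\{f_{0}=0\}$. So $\omega=F^{*}dd^{c}u_{0}$ for a polynomial automorphism $F$, and (\ref{eqn:L}) gives $u=F^{\sharp}u_{0}$.

\textbf{Step 2: the inequality in (ii).}\newline
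On a ball centered at the origin, $\omega$ has finite volume, and averaging over the circle action shows that $\{0\}$ is a quadrature set. By Theorem \ref{thm:Quad} every such ball has volume at most $(n+1)^{n}$. Hence $V(u)\leq(n+1)^{n}$.

\textbf{Step 3: the equality in (ii).}\newline
Assume that $V(u)=(n+1)^{n}$. Then $\{0\}$ is a quadrature set for $\C^{n}$ too, and Proposition \ref{prop:Equality} provides $H_{\{0\}}$. The Hamiltonian $E:=\sum_{j}z_{j}u_{j}$ of the circle action is a Killing potential, and
$$
E=\sum_{i,j}u_{i\bar j}(0)z_{i}\bar z_{j}+O(|z|^{3}).
$$
Hence $E=H_{\{0\}}\leq n+1$. Since $\frac{d}{ds}u(e^{s/2}z)=E(e^{s/2}z)$, the function $\varphi:=u-u_{0}$ is bounded above. It therefore extends to an $\omega_{0}$-psh function on $\PP^{n}$. Its non-pluripolar Monge-Amp\`ere measure is $e^{-\varphi}\omega_{0}^{n}$, which has full mass $(n+1)^{n}$.

Functions of full mass have zero Lelong numbers (\cite{GZ07}), so $e^{-\varphi}\in L^{2}$ by Skoda's theorem. By \cite{Kol98} and the uniqueness theorem of \cite{Din09}, $\varphi$ is bounded. Bounded K\"ahler-Einstein potentials are unique up to automorphisms (\cite{Bern15}). Thus $u=(n+1)\log Q(1,z)$ for a positive definite Hermitian form $Q$ on $\C^{n+1}$. As $u$ is circular, $Q(1,z)$ has no linear terms, and so $u=F^{\sharp}u_{0}$ with $F$ linear. The converse is clear.
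\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
\begin{proof}
\textbf{Step 1: a Fatou-Bieberbach domain.}\newline
Let $\Omega\subset\C^{2}$ be the basin of attraction of the origin for the automorphism
$$
T(x,y):=\Big(\frac{y}{2},\ \frac{x}{2}+y^{2}\Big).
$$
The eigenvalues of $T'(0)$ are $\pm\frac{1}{2}$, so $\Omega$ is biholomorphic to $\C^{2}$ (\cite{RR88}, Theorem 9.1). If $|y|\geq\max(2,|x|)$, then $(x',y')=T(x,y)$ satisfies the same inequality and $|y'|\geq\frac{3}{2}|y|$. Hence
$$
\Omega\subset\{|y|<\max(2,|x|)\}.
$$

\textbf{Step 2: proof of (i).}\newline
The functions $v_{1}(x):=2\log(1+|x|^{2}/2)$ and $v_{2}(y):=2\log\cosh(\sqrt{2}\,\RE y)$ solve (\ref{eqn:L}) in dimension one. So $v:=v_{1}(x)+v_{2}(y)$ is a solution on $\C^{2}$, of infinite mass. For $r>0$ and $a\geq 0$ let $F$ be a biholomorphism from $\C^{2}$ onto $\Omega_{r,a}:=r\Omega+(0,a)$. The solution $F^{\sharp}v$ has mass
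$$
m(r,a):=\frac{2}{\pi^{2}}\int_{\Omega_{r,a}}e^{-v}.
$$
We have $\Omega_{r,a}\subset\{|y-a|<2r+|x|\}\subset\{|\mathrm{Im}\,y|<2r+|x|\}$. The integral of $e^{-v}$ over the last set is a constant times
$$
\int_{\C}\frac{2r+|x|}{(1+|x|^{2}/2)^{2}}<+\infty.
$$
The indicator function of $\Omega_{r,a}$ depends continuously on $(r,a)$ in $L^{1}_{loc}$. It follows that $m$ is finite and continuous. By dominated convergence $m(1,a)\to 0$ as $a\to+\infty$. Since $\Omega$ is a neighborhood of the origin, $m(r,0)\to+\infty$ as $r\to+\infty$. Thus $m$ takes every positive value.

For $n>2$ we add $v_{1}(z_{3})+\dots+v_{1}(z_{n})$, which multiplies all the masses by the same positive constant.

\textbf{Step 3: proof of (ii).}\newline
We use the Calabi ansatz as in \cite{KS86}, with a real parameter $\kappa\in(-1,n)$. Set
$$
p(y):=\big(n+\kappa(y-1)\big)^{n-1},\qquad G(y):=\int_{0}^{y}(1-\eta)p(\eta)\,d\eta.
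$$
The function $G$ has a first positive zero $b>1$, and $n+\kappa(y-1)>0$ on $[0,b]$. This is clear for $\kappa\geq 0$. For $\kappa<0$, the function $p$ vanishes at $y_{*}:=1+n/|\kappa|$, and the barycenter of $p\,dy$ on $[0,y_{*}]$ is $y_{*}/(n+1)>1$, so $G(y_{*})<0$.

The function $\Theta:=G/p$ is real analytic on $[0,b]$ and positive on $(0,b)$. It has simple zeros at $0$ and $b$, and $\Theta'(0)=1$. Let $y:\mathbb{R}\to(0,b)$ solve $y'=\Theta(y)$. Linearizing this equation at $0$, we see that $y(s)$ is a smooth function of $e^{s}\in[0,+\infty)$ which vanishes at $e^{s}=0$. The same is then true of $g(s):=\int_{-\infty}^{s}y$. Writing $z=(z',z_{n})$, define
$$
s:=\log|z_{n}|^{2}+\kappa\log(1+|z'|^{2}),\qquad u:=(n-\kappa)\log(1+|z'|^{2})+g(s)+c.
$$
This function is smooth and circular on $\C^{n}$. On $\{z_{n}\neq 0\}$,
$$
dd^{c}u=\big(n+\kappa(y-1)\big)\,dd^{c}\log(1+|z'|^{2})+\Theta(y)\,\frac{i}{2\pi}\partial s\wedge\bar\partial s>0,
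$$
so $u$ is psh on $\C^{n}$, and
$$
\det(u_{i\bar j})=G(y)\,e^{-s}\,(1+|z'|^{2})^{\kappa-n}.
$$
Since $\frac{d}{ds}\log G(y)=1-y$, the function $G(y)$ is a constant multiple of $e^{s-g}$. Hence $u$ solves (\ref{eqn:L}) for a suitable $c$, and its mass is
$$
V(u)=n\int_{0}^{b}p(y)\,dy.
$$
This quantity is continuous in $\kappa$. As $\kappa\to-1$ we have $b\to n+1$ and $V(u)\to(n+1)^{n}$. As $\kappa\to n$ we have $b\to(n+1)/n$ and $V(u)\to(n+1)^{n}/n$. All intermediate values are therefore attained, and the value $(n+1)^{n}$ is attained by $u_{0}$.
\end{proof}

\end{document}
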